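\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\p{\partial}
\def\A{{\mathcal A}}

\title[The periodic deformation of the cohomology of flag manifolds]
{An elementary approach to the periodic deformation of the cohomology ring of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n$ be the manifold of complete flags in $\bC^n$ and let $K=\bZ[q_1,\ldots,q_n]/(q_1\cdots q_n)$. Mare proved that $H^*(F_n;\bZ)\otimes K$ carries exactly one graded, commutative and associative deformation of the cup product which satisfies a quadratic relation and a flatness condition. We give a short proof of this theorem, using only Borel's presentation and the basic rules for divided differences. For uniqueness, we show that the lowest order difference of two such products is an operator whose kernel is an ideal containing $1$. For existence, we reduce the commutativity of certain explicit operators to one identity in three variables. The Frobenius property and the comparison with quantum cohomology follow in a few lines.
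\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and let $F_n$ be the manifold of complete flags in $\bC^n$. Borel's theorem describes its integral cohomology ring as
$$H:=H^*(F_n;\bZ)=\bZ[x_1,\ldots,x_n]/S,$$
where $\deg x_a=2$ and the ideal $S$ is generated by the symmetric polynomials without constant term. The group $H$ is free abelian. The classes $y_i:=x_1+\ldots+x_i$, $1\le i\le n-1$, form a basis of $H^2$ and generate $H$ as a ring. The indices of $x_a$, and of the variables $q_j$ below, are read modulo $n$.

Our ring of parameters is
$$K:=\bZ[q_1,\ldots,q_n]/(q_1\cdots q_n),\qquad \deg q_j=4.$$
It has a $\bZ$-basis formed by the monomials $q^d=q_1^{d_1}\cdots q_n^{d_n}$ in which at least one exponent is zero. For $u\in H\otimes K$ we write $u=\sum_d u_d\,q^d$, where $u_d\in H$ and $u_d=0$ whenever $q^d=0$. The purpose of this note is to give a simple proof of the following theorem, which is the main result of \cite{Ma3}.

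\begin{theorem}\label{main} {\rm (\cite{Ma3})} There is one and only one product $\star$ on $H\otimes K$ such that:
\begin{itemize}
\item[(i)] it is bilinear over $K$;
\item[(ii)] it is compatible with the grading;
\item[(iii)] it reduces to the cup product modulo $q_1,\ldots,q_n$;
\item[(iv)] it is commutative;
\item[(v)] it is associative;
\item[(vi)] $\sum_{1\le a<b\le n}x_a\star x_b+\sum_{j=1}^n q_j=0$;
\item[(vii)] for all $u\in H$, all $d\ge 0$ and all $1\le i,j\le n-1$,
$$(d_i-d_n)(y_j\star u)_d=(d_j-d_n)(y_i\star u)_d.$$
\end{itemize}
\end{theorem}

In \cite{Ma3}, the product is extracted from the $\mathcal D$-module of the periodic quantum Toda lattice. This takes a theorem of Goodman and Wallach \cite{Go-Wa}, a gauge transformation in the manner of Amarzaya and Guest \cite{Am-Gu}, and a separate argument to pass from $\bC$ to $\bZ$. Uniqueness is deduced from the characterization of the small quantum cohomology ring $qH^*(F_n)$ in \cite{Ma2}, whose proof also rests on Toda integrals, $\mathcal D$-modules and a gauge transformation.

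The proof below needs neither these tools nor the existence of $qH^*(F_n)$. Its main point is as follows. Suppose that the multiplications by $H^2$ in two products first differ at the monomial $q^d$. By (vii), the difference is described by a single operator $C$ on $H\otimes\bQ$. Conditions (iv)--(vi) force $C$ to anticommute with one class of degree two and to commute with the classes orthogonal to it. So the kernel of $C$ is an ideal, and this ideal contains $1$. As for existence, we write down the multiplication operators over $\bZ$. An identity over $K$ can be tested modulo one $q_k$ at a time, and this turns their commutativity into a brief calculation with divided differences.

We also recover the other two theorems of \cite{Ma3}. Let $(\ ,\ )$ denote the Poincar\'e pairing, extended $K$-bilinearly to $H\otimes K$.

\begin{theorem}\label{frob} {\rm (\cite{Ma3})} We have $(u\star v,w)=(u,v\star w)$ for all $u,v,w\in H$.
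\end{theorem}

\begin{theorem}\label{spec} {\rm (\cite{Ma3})} Regard $qH^*(F_n)$ as $H\otimes\bZ[Q_1,\ldots,Q_{n-1}]$ with the quantum product, and let $1\le k\le n$. The substitution $x_a\mapsto x_{k+1-a}$, $Q_j\mapsto q_{k-j}$ is a ring isomorphism from $qH^*(F_n)$ onto $((H\otimes K)/(q_k),\star)$.
\end{theorem}

\noindent{\bf Remarks.}
1. The operators of Section \ref{three} are known. For $q_n=0$ they are those of Fomin, Gelfand and Postnikov \cite{Fo-Ge-Po}, and Peterson introduced their analogues for any $G/B$ (see \cite{Ma1}). The commutation relations of Lemma \ref{rel}, their use to prove commutativity, and the passage from commuting operators to a product go back to \cite{Fo-Ge-Po}; see also \cite{Ma1}. We prove all of this in full. Reduction modulo each $q_k$ is used in \cite{Ma3} for uniqueness and integrality; here it gives existence. We have not found the uniqueness argument of Section \ref{two} in the literature.

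2. Mare and Mihalcea \cite{Ma-Mi} gave a second construction, and our formula (\ref{chev}) is the type $A$ case of their Chevalley formula. Their existence theorem is more general than the one considered here: it covers every $G/B$, over the polynomial ring $\bQ[q]$. They obtain their operators from curve neighborhoods in the affine flag manifold, prove commutativity by studying chains in an affine quantum Bruhat graph, and then descend to $H^*(G/B)$. None of these steps is needed for Theorem \ref{main}.

3. Both \cite{Ma3} and \cite{Ma-Mi} also present the deformed ring by the integrals of the periodic Toda lattice. This presentation is not part of Theorem \ref{main}, and we neither use it nor reprove it.

Sections \ref{two} and \ref{three} prove the two halves of Theorem \ref{main}. Section \ref{four} proves Theorems \ref{frob} and \ref{spec}, and Section \ref{five} illustrates the construction for $n=3$.

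\section{Uniqueness of the product}\label{two}

In this section $R$ is either $K$ or the quotient of $K$ by some of the variables $q_k$. Conditions (i)--(vii) make sense with $R$ in place of $K$. A class in $H$ will also stand for the operator of cup multiplication by that class. We begin with a standard observation (cf. \cite{Si-Ti}).

\begin{lemma}\label{span} For each $\lambda\in H^2$, let $M_\lambda$ be an $R$-linear operator of degree $2$ on $H\otimes R$ which is congruent to $\lambda$ modulo $q_1,\ldots,q_n$. Then the elements $M_{\lambda^1}\cdots M_{\lambda^r}1$, where $r\ge0$ and $\lambda^1,\ldots,\lambda^r\in H^2$, span $H\otimes R$ over $R$.
\end{lemma}

\begin{proof} The cup products $\lambda^1\cdots\lambda^r$ span $H^{2r}$. Each of them differs from $M_{\lambda^1}\cdots M_{\lambda^r}1$ by an $R$-linear combination of classes of degree less than $2r$. Now use induction on $r$.
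\end{proof}

Every element of $V:=H^2\otimes\bQ$ has a unique expression $\sum_a\lambda_ax_a$ with $\sum_a\lambda_a=0$. In these coordinates we put $\langle\lambda,\mu\rangle:=\sum_a\lambda_a\mu_a$. This is a positive definite form, and $\langle x_a,\mu\rangle=\mu_a$. To an exponent $d$ we attach the class
$$\alpha_d:=\sum_{j=1}^n d_j(x_j-x_{j+1}).$$
Its coordinates are $d_a-d_{a-1}$, so
\begin{equation}\label{pair}
\langle y_i,\alpha_d\rangle=d_i-d_n,\qquad 1\le i\le n-1.
\end{equation}

\begin{proposition}\label{unique} At most one product on $H\otimes R$ satisfies {\rm (i)--(vii)}.
\end{proposition}

\begin{proof} Let $\star$ be such a product and put $M_\lambda u:=\lambda\star u$ for $\lambda\in H^2$. Since $\deg q_j=4$, conditions (ii) and (iii) give $1\star1=1$ and $M_\lambda1=\lambda$. If $u=M_{\lambda^1}\cdots M_{\lambda^r}1$, then by associativity
$$u\star v=M_{\lambda^1}\cdots M_{\lambda^r}(1\star v).$$
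Taking $v=1$ and using Lemma \ref{span}, we see that $1$ is the identity of $\star$. The same formula then shows that the operators $M_\lambda$ determine $\star$.

Tensor with $\bQ$ and write $M_\lambda=\sum_d q^dM_{\lambda,d}$ for $\lambda\in V$, where $M_{\lambda,d}$ acts on $H\otimes\bQ$ and $M_{\lambda,0}=\lambda$. We have
\begin{gather}
[M_\lambda,M_\mu]=0,\label{e1}\\
\sum_{a=1}^n M_{x_a}^2=2\sum_{j=1}^n q_j,\label{e2}\\
\langle\lambda,\alpha_d\rangle M_{\mu,d}=\langle\mu,\alpha_d\rangle M_{\lambda,d}.\label{e3}
\end{gather}
Indeed, (\ref{e1}) comes from (iv) and (v). Equation (\ref{e2}) comes from (vi), on squaring $\sum_aM_{x_a}=0$. By (\ref{pair}), equation (\ref{e3}) is the bilinear extension of (vii).

Suppose that another such product has different operators $M'_\lambda$. Choose a nonzero monomial $q^d$ of least degree for which
$$C_\lambda:=M_{\lambda,d}-M'_{\lambda,d}$$
is nonzero for some $\lambda$. Then $d\neq0$ by (iii), while some $d_k$ is zero because $q^d\ne0$. Hence $\alpha:=\alpha_d\neq0$. Taking $\mu=\alpha$ in (\ref{e3}), we find that
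$$C_\lambda=\langle\lambda,\alpha\rangle\,C,\qquad\text{where } C:=C_\alpha/\langle\alpha,\alpha\rangle.$$
By the choice of $d$, the coefficient of $q^d$ in $M_\lambda M_\mu-M'_\lambda M'_\mu$ is $\lambda C_\mu+C_\lambda\mu$. Therefore (\ref{e1}), with $\mu=\alpha$, gives
$$\lambda C=C\lambda\quad\text{for all }\lambda\perp\alpha,$$
and (\ref{e2}) gives
$$0=\sum_{a=1}^n\langle x_a,\alpha\rangle(x_aC+Cx_a)=\alpha C+C\alpha.$$
So the kernel of $C$ is stable under cup multiplication by $\alpha^\perp\oplus\bQ\alpha=V$, and is thus an ideal of $H\otimes\bQ$. It contains $1$, because $M_\lambda1=\lambda=M'_\lambda1$. Hence $C=0$, contrary to the choice of $d$.
\end{proof}

\section{Construction of the product}\label{three}

For $\lambda=\sum_a\lambda_ax_a\in H^2$ put $\lambda_{ab}:=\lambda_a-\lambda_b$. This integer does not depend on the chosen expression of $\lambda$. For $j$ modulo $n$, let $s_j$ exchange $x_j$ and $x_{j+1}$, and let
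$$\p_jf:=\frac{f-s_jf}{x_j-x_{j+1}}.$$
The operator $\p_j$ commutes with multiplication by any $s_j$-invariant polynomial. In particular it acts on $H$, where it has degree $-2$. Directly from the definition,
\begin{equation}\label{leib}
\p_jx_j=x_{j+1}\p_j+1,\qquad \p_jx_{j+1}=x_j\p_j-1
\end{equation}
as operators. The operators $\p_1,\ldots,\p_{n-1}$ have square zero and satisfy the braid relations. Consequently (see \cite[Ch. II]{Mac}), all reduced words for a permutation $\sigma\in S_n$ give the same composite $\p_\sigma$, and
\begin{equation}\label{nil}
\p_\sigma\p_\tau=\begin{cases}\p_{\sigma\tau}&\text{if } l(\sigma\tau)=l(\sigma)+l(\tau),\\ 0&\text{otherwise,}\end{cases}
\end{equation}
where $l$ is the length function.

Let $a,b\in\{1,\ldots,n\}$ be distinct, and let $a,a+1,\ldots,b-1$ be the indices met in going around $\bZ/n\bZ$ from $a$ until just before $b$. We define operators on $H\otimes K$ by
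$$t_{ab}:=q_aq_{a+1}\cdots q_{b-1}\;\p_a\p_{a+1}\cdots\p_{b-1}\cdots\p_{a+1}\p_a$$
and
\begin{equation}\label{chev}
M_\lambda:=\lambda+\sum_{a\ne b}\lambda_{ab}\,t_{ab},\qquad\lambda\in H^2.
\end{equation}
If $t_{ab}$ contains $m$ factors $q_j$, then it contains $2m-1$ divided differences. Thus $M_\lambda$ has degree $2$. It is congruent to $\lambda$ modulo $q_1,\ldots,q_n$, and $M_\lambda1=\lambda$.

When $a<b$, the transposition $(a\,b)$ has the two reduced words $s_a\cdots s_{b-1}\cdots s_a$ and $s_{b-1}\cdots s_a\cdots s_{b-1}$. Hence
\begin{equation}\label{words}
t_{ab}=q_a\cdots q_{b-1}\,\p_{(a\,b)}=q_a\cdots q_{b-1}\;\p_{b-1}\cdots\p_a\cdots\p_{b-1}.
\end{equation}

\begin{lemma}\label{rel} Let all indices belong to $\{1,\ldots,n\}$.

{\rm (a)} If $a<b$ and $c<e$, then $[t_{ab},t_{ce}]=0$ unless $b=c$ or $e=a$.

{\rm (b)} If $a<b<c$, then $[x_b,t_{ac}]=[t_{ab},t_{bc}]$.
\end{lemma}

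\begin{proof} (a) If the four indices are distinct, then the transpositions $(a\,b)$ and $(c\,e)$ commute, and we apply (\ref{nil}). If $a=c$, then both operators begin and end with $\p_a$, so their product is zero in either order. If $b=e$, the same holds with $\p_{b-1}$, by (\ref{words}).

(b) First let $a=b-1$ and $c=b+1$. By (\ref{leib}),
$$\p_a\p_b\p_ax_b=\p_a\p_b(x_a\p_a-1)=(x_b\p_a+1)\p_b\p_a-\p_a\p_b.$$
Multiplied by $q_aq_b$, this is the required identity. Now assume (b) for some triple $a<b<c$. If $a>1$, then $\p_{a-1}$ commutes with $x_b$ and $t_{bc}$, so applying $T\mapsto q_{a-1}\p_{a-1}T\p_{a-1}$ to both sides gives (b) for $(a-1,b,c)$. If $c<n$, then $\p_c$ commutes with $x_b$ and $t_{ab}$, so by (\ref{words}) applying $T\mapsto q_c\p_cT\p_c$ gives (b) for $(a,b,c+1)$.
\end{proof}

\begin{proposition}\label{comm} The operators $M_\lambda$ commute with one another.
\end{proposition}

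\begin{proof} An element of $K$ which vanishes modulo each $q_k$ is zero. Moreover, the rotation $x_a\mapsto x_{a+1}$, $q_j\mapsto q_{j+1}$ conjugates $t_{ab}$ into $t_{a+1,b+1}$, and so permutes the operators $M_\lambda$. It is therefore enough to work modulo $q_n$. Then $t_{ab}=0$ for $a>b$, and Lemma \ref{rel} (a) gives
\begin{equation}\label{sum}
[M_\lambda,M_\mu]=\sum_{a<c}[\mu_{ac}\lambda-\lambda_{ac}\mu,\,t_{ac}]
+\sum_{a<b<c}(\lambda_{ab}\mu_{bc}-\lambda_{bc}\mu_{ab})[t_{ab},t_{bc}].
\end{equation}
Fix $a<c$ and put $\nu:=\mu_{ac}\lambda-\lambda_{ac}\mu$. Since $\nu_{ac}=0$, the coefficients of $x_a,\ldots,x_c$ in $\nu-\sum_{b=a+1}^{c-1}\nu_{bc}x_b$ are all equal, so this class commutes with $t_{ac}$. By Lemma \ref{rel} (b),
$$[\nu,t_{ac}]=\sum_{b=a+1}^{c-1}\nu_{bc}[t_{ab},t_{bc}].$$
But $\nu_{bc}=\mu_{ac}\lambda_{bc}-\lambda_{ac}\mu_{bc}=\lambda_{bc}\mu_{ab}-\lambda_{ab}\mu_{bc}$. Thus the two sums in (\ref{sum}) cancel.
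\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Uniqueness is Proposition \ref{unique}. Let $\A$ be the unital $K$-algebra generated by the operators (\ref{chev}). It is graded, and it is commutative by Proposition \ref{comm}. The map
$$\A\to H\otimes K,\qquad A\mapsto A1,$$
is $K$-linear and preserves degrees. It is surjective by Lemma \ref{span}. It is also injective: if $A1=0$, then $AB1=BA1=0$ for all $B\in\A$, so $A=0$ by surjectivity. We transport the product of $\A$ along this bijection, that is, we set
$$(A1)\star v:=Av.$$
Conditions (i), (ii), (iv) and (v) are inherited from $\A$. Modulo $q_1,\ldots,q_n$, each $A\in\A$ is cup multiplication by some class, necessarily by $A1$. This gives (iii). Note that $\lambda\star v=M_\lambda v$ for $\lambda\in H^2$.

The operator $t_{ab}$ annihilates $H^2$ unless $b\equiv a+1$ modulo $n$. Hence
\begin{equation}\label{degtwo}
\lambda\star\mu=\lambda\mu+\sum_{j=1}^n\lambda_{j,j+1}\,\mu_{j,j+1}\,q_j,\qquad\lambda,\mu\in H^2.
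\end{equation}
As $\sum_ax_a^2=0$ in $H$, it follows that $\sum_ax_a\star x_a=2\sum_jq_j$. This is equivalent to (vi), because $\sum_ax_a=0$ and $H\otimes K$ has no additive torsion.

Finally, if $q^d=q_a\cdots q_{b-1}$, then $\alpha_d=x_a-x_b$, and (\ref{pair}) shows that the coefficient of $t_{ab}$ in $M_{y_i}$ is $d_i-d_n$. So for every $d\neq0$ we have
$$(y_i\star u)_d=(d_i-d_n)B_du,$$
with an operator $B_d$ which does not depend on $i$. This implies (vii) for $d\ne0$. For $d=0$ both sides of (vii) vanish. \hfill$\square$

\section{The Frobenius property and the quotient by $q_k$}\label{four}

\noindent{\it Proof of Theorem \ref{frob}.} As in \cite{Ma1}, we use the self-adjointness of divided differences. For $u,v\in H$ we have
$$(\p_ju)v-u(\p_jv)=\p_j(u\cdot s_jv).$$
The right hand side has no component of top degree, since $\p_j$ lowers degrees. So $\p_j$ is self-adjoint for the Poincar\'e pairing. The word defining $t_{ab}$ is a palindrome, hence $t_{ab}$ and $M_\lambda$ are self-adjoint too. Since $\A$ is commutative, all its elements are self-adjoint, and these are exactly the operators of $\star$-multiplication. \hfill$\square$

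\medskip

\noindent{\it Proof of Theorem \ref{spec}.} This is the only place where quantum cohomology enters. We use the standard fact that the small quantum product satisfies (i)--(vii) over $R=K/(q_n)$, with $Q_j=q_j$. Here (vi) is the quadratic relation of Givental and Kim \cite{Gi-Ki} and (vii) follows from the divisor axiom; see \cite{Fu-Pa} and \cite[Section 1]{Ma2}. By Proposition \ref{unique}, the quantum product is the reduction of $\star$ modulo $q_n$.

Let $\rho$ be the substitution $x_a\mapsto x_{k+1-a}$, $q_j\mapsto q_{k-j}$ on $H\otimes K$. Then $\rho\p_j\rho^{-1}=-\p_{k-j}$. The last expression in (\ref{words}) is valid for all $a\ne b$, by rotation, and it has an odd number of divided differences. Therefore
$$\rho\,t_{ab}\,\rho^{-1}=-t_{k+1-b,\,k+1-a}.$$
Also $(\rho\lambda)_{k+1-b,\,k+1-a}=-\lambda_{ab}$, so $\rho M_\lambda\rho^{-1}=M_{\rho\lambda}$. Since $\rho(1)=1$, it follows that $\rho$ is an automorphism of $\star$. It sends $q_n$ to $q_k$, and thus induces the stated isomorphism. \hfill$\square$

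\section{An example}\label{five}

Let $n=3$. Equations (\ref{degtwo}) and (\ref{chev}) give
\begin{align*}
x_1\star x_1&=x_1^2+q_1+q_3,\\
x_1\star x_2&=x_1x_2-q_1,\\
x_2\star x_1^2&=x_1^2x_2-q_1(x_1+x_2).
\end{align*}
Solving for the Schubert classes of degrees $4$ and $6$, we obtain
\begin{align*}
x_1^2&=x_1\star x_1-q_1-q_3,\\
x_1x_2&=x_1\star x_2+q_1,\\
x_1^2x_2&=x_1\star x_1\star x_2+q_1x_1-q_3x_2.
\end{align*}
These agree with the polynomial representatives found in \cite[Section 5]{Ma3}.

\begin{thebibliography}{Fo-Ge-Po}

\bibitem[Am-Gu]{Am-Gu} A. Amarzaya and M. A. Guest, {\em Gromov-Witten invariants of flag manifolds, via D-modules}, J. London Math. Soc. (2) {\bf 72} (2005), 121--136

\bibitem[Fo-Ge-Po]{Fo-Ge-Po} S. Fomin, S. Gelfand, and A. Postnikov, {\em Quantum Schubert polynomials}, J. Amer. Math. Soc. {\bf 10} (1997), 565--596

\bibitem[Fu-Pa]{Fu-Pa} W. Fulton and R. Pandharipande, {\em Notes on stable maps and quantum cohomology}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 2, Amer. Math. Soc., 1997, 45--96

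\bibitem[Gi-Ki]{Gi-Ki} A. Givental and B. Kim, {\em Quantum cohomology of flag manifolds and Toda lattices}, Comm. Math. Phys. {\bf 168} (1995), 609--641

\bibitem[Go-Wa]{Go-Wa} R. Goodman and N. R. Wallach, {\em Classical and quantum mechanical systems of Toda lattice type} III, Comm. Math. Phys. {\bf 105} (1986), 473--509

\bibitem[Mac]{Mac} I. G. Macdonald, {\em Notes on Schubert Polynomials}, Publications du LaCIM {\bf 6}, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991

\bibitem[Ma1]{Ma1} A.-L. Mare, {\em The combinatorial quantum cohomology ring of $G/B$}, J. Algebraic Combin. {\bf 21} (2005), 331--349

\bibitem[Ma2]{Ma2} A.-L. Mare, {\em A characterization of the quantum cohomology ring of $G/B$ and applications}, Canad. J. Math. {\bf 60} (2008), 875--891

\bibitem[Ma3]{Ma3} A.-L. Mare, {\em A quantum type deformation of the cohomology ring of flag manifolds}, arXiv preprint, first posted in October 2006

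\bibitem[Ma-Mi]{Ma-Mi} A.-L. Mare and L. C. Mihalcea, {\em An affine quantum cohomology ring for flag manifolds and the periodic Toda lattice}, Proc. London Math. Soc. (3) {\bf 116} (2018), 135--181; arXiv:1409.3587

\bibitem[Si-Ti]{Si-Ti} B. Siebert and G. Tian, {\em On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. {\bf 1} (1997), 679--695

\end{thebibliography}

\end{document}
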